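\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\bon}{\overline{1}}
\newcommand{\btw}{\overline{2}}
\newcommand{\bth}{\overline{3}}
\newcommand{\ellbar}{\overline{\ell}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ls}{ls}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\cc}{cc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
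\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the rigged configuration bijection for type $D_4^{(3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scrimshaw constructed a bijection $\Phi$ from rigged configurations to tensor products of the Kirillov--Reshetikhin crystals $B^{1,s}$ and $B^{2,1}$ of type $D_4^{(3)}$. He proved that it matches cocharge with energy when the factors are all rows or all columns, using the corresponding theorems in type $D_4^{(1)}$. We give a direct proof that assumes no earlier result about rigged configurations. It rests on writing the box removal map as a product of star crystal operators. The same proof matches the statistics for arbitrary mixtures of rows and columns.
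\end{abstract}

\maketitle

\section{Introduction}

Kerov, Kirillov, and Reshetikhin~\cite{KKR86,KR86} introduced rigged configurations to label solutions of the Bethe equations. They also gave a recursive bijection $\Phi$ which, in current language, takes rigged configurations to the highest weight elements of a tensor product of Kirillov--Reshetikhin (KR) crystals $B^{r,s}$. A bijection of this kind that turns cocharge into energy proves the $X=M$ conjecture of~\cite{HKOTY99,HKOTT02}. One is now known for all tensor products in type $A_n^{(1)}$~\cite{KSS02}, type $D_n^{(1)}$~\cite{OSSS17}, and the other nonexceptional types~\cite{OSS18}.

Crystal operators on rigged configurations were defined in~\cite{S06,SS15}, and Sakamoto~\cite{Sak14} showed by a long case analysis that they commute with $\Phi$ in type $D_n^{(1)}$. Salisbury and Scrimshaw~\cite{SalS18} found that, in the rigged configuration model of $B(\infty)$, exchanging labels with colabels is Kashiwara's $\ast$-involution. They suggested that this might lead to a more direct treatment of $\Phi$.

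In type $D_4^{(3)}$, the map $\Phi$ is due to Scrimshaw~\cite{Scr16}. His main theorem says that $\Phi$ is a classical crystal isomorphism for products of factors $B^{1,s}$ and $B^{2,1}$, and that it preserves statistics for $\bigotimes_i B^{1,s_i}$ and for $\bigotimes_i B^{r_i,1}$. The proof embeds everything in type $D_4^{(1)}$, compares the two algorithms case by case, and applies~\cite{S05,SS06,OSS13,Sak14}. His later uniform proof~\cite{Scr20} covers products of columns, but it treats $s>1$ only at minuscule nodes, and $D_4^{(3)}$ has none.

Our aim is a short proof of this theorem, for the same map $\Phi$, that stays in type $D_4^{(3)}$. It has three steps. First, apart from one exceptional case, the box removal map $\delta$ is a product of star operators. That $\delta$ respects the crystal structure then follows from a single rank one lemma, which adapts the relations of~\cite{SalS18} and yields a form of Kashiwara's embedding~\cite{K93}. Second, we let the raising operators act on \emph{all} rigged configurations with nonnegative colabels, where they are no longer injective. Morphisms from this larger set are rigid (Proposition~\ref{prop:rigid}), and this reduces statements about the left factors of a long product to statements about those factors alone. No inverse algorithm, right-hand maps, or virtual crystals are needed. Third, we empty a box-ball carrier, a standard device (see~\cite{FOY00}), to reduce the $R$-matrix to products $B^{1,1}\ot B^{r,s}$ and the local energy to $B^{1,1}\ot B^{1,1}$. These cases are checked by hand.

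The results are Theorems~\ref{thm:iso}, \ref{thm:R}, and~\ref{thm:energy}. They allow any mixture of factors $B^{1,s}$ and $B^{2,1}$, a case in which~\cite{Scr16} leaves the statistics open. We do not reprove the separate results of~\cite{Scr16} on virtualization or on the explicit tableaux for $B^{2,s}$ with $s\geq 2$.

Section~\ref{sec:background} fixes notation and states the facts about KR crystals that we quote. Section~\ref{sec:bijection} analyzes $\delta$ and $\Phi$. Section~\ref{sec:filling} identifies the tableaux for a single factor, and Section~\ref{sec:main} proves the main results.

\section{Background}
\label{sec:background}

\subsection{Crystals}

We work in type $D_4^{(3)}$, with classical index set $I_0=\{1,2\}$ of type $G_2$. Throughout, $\{a,a'\}=I_0$. The Cartan integers are $A_{12}=\inner{h_1}{\alpha_2}=-3$ and $A_{21}=-1$. Put $t_1=1$ and $t_2=3$, so that $(\alpha_a|\lambda)=t_a\inner{h_a}{\lambda}$. Weights, components, and highest weight elements are always classical. The fundamental weights are $\Lambda_1=2\alpha_1+\alpha_2$ and $\Lambda_2=3\alpha_1+2\alpha_2$. The operator $e_0$ subtracts $\Lambda_1$ from the weight, and $\ve_0-\vp_0=2k_1+3k_2$ in weight $k_1\Lambda_1+k_2\Lambda_2$.

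We set $\vp_a=\ve_a+\inner{h_a}{\wt}$ and use the tensor product convention of~\cite{Scr16}, also for the index $0$:
\begin{equation}
\label{eq:tensor}
\ve_a(b\ot y)=\max\bigl(\ve_a(y),\ \ve_a(b)-\inner{h_a}{\wt y}\bigr),
\qquad
e_a(b\ot y)=\begin{cases} e_ab\ot y & \text{if } \ve_a(b)>\vp_a(y),\\ b\ot e_ay & \text{otherwise.}\end{cases}
\end{equation}
This associative rule makes sense even if $e_a$ is not injective on the right factor. A \defn{morphism} is a map that preserves $\wt$, $\ve_1$, $\ve_2$ and commutes with $e_a$ wherever $\ve_a>0$.

\subsection{Kirillov--Reshetikhin crystals}

The following descriptions are from~\cite{KMOY07,Yam07}. The crystal $B^{1,1}$ consists of eight \defn{letters}: an element $\emptyset$ of weight zero, and $B(\Lambda_1)$ with $f_a$-arrows
\[
1\xrightarrow{1}2\xrightarrow{2}3\xrightarrow{1}0\xrightarrow{1}\bth\xrightarrow{2}\btw\xrightarrow{1}\bon.
\]
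Its $e_0$-arrows are $1\to\emptyset\to\bon$, $2\to\bth$, and $3\to\btw$. We have $B^{1,s}\cong\bigoplus_{n=0}^s B(n\Lambda_1)$. Elements of $B(n\Lambda_1)$ are written as rows of $n$ letters, the highest being $1^n$. The crystal $B^{2,1}$ has four components
\[
\sU\cong B(\Lambda_2),\qquad \sY\cong B(\Lambda_1),\qquad \sZ\cong B(\Lambda_1),\qquad \{\sO\}\cong B(0).
\]
The element of highest weight in a KR crystal, or in a product of them, is denoted by $u$.

Between any two orderings of a product of these crystals there is a unique affine crystal isomorphism~\cite[Sec.~2]{OSS03}, the \defn{combinatorial $R$-matrix} $R$. It sends $u$ to $u$.

\begin{thm}[{\cite[Prop.~3.7]{Yam07}, as recalled in~\cite[Sec.~2.2]{Scr16}}]
\label{thm:yamada}
On the highest weight elements of $B^{1,1}\ot B^{1,s}$, the map $R$ sends the first column of Table~\ref{tab:row} to the last column.
\end{thm}

\subsection{Rigged configurations}

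A \defn{multiplicity array} $L=(L_i^{(a)})$ is a finitely supported family of nonnegative integers indexed by $a\in I_0$ and $i\geq1$. Let $L_B$ count the factors $B^{a,i}$ of a product $B$, and abbreviate $L^{r,s}=L_{B^{r,s}}$.

A \defn{rigged configuration} $x$ is a finite multiset of \defn{strings}, each with a color $a\in I_0$, a length $i\geq1$, and an integer \defn{label}. A string of length $i$ has one box in each of the columns $1,\dots,i$. Let $m_i^{(a)}$ count the strings of color $a$ and length $i$, and put
\[
\beta_k=\sum_{a}\sum_{i\geq k}m_i^{(a)}\alpha_a,
\qquad
p_i^{(a)}=\sum_j\min(i,j)L_j^{(a)}-\inner{h_a}{\beta_1+\dots+\beta_i},
\qquad
\wt x=\sum_a p_\infty^{(a)}\Lambda_a.
\]
The \defn{colabel} of a string is its \defn{vacancy number} $p_i^{(a)}$ minus its label. A string is \defn{singular} if its colabel is $0$ and \defn{quasi-singular} if its colabel is $1$. By convention each color also has infinitely many strings of length, label, and colabel $0$. For $i\geq1$ we have
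\begin{equation}
\label{eq:concave}
2p_i^{(a)}-p_{i-1}^{(a)}-p_{i+1}^{(a)}=L_i^{(a)}-2m_i^{(a)}+|A_{aa'}|\,m_i^{(a')}.
\end{equation}
Hence $p^{(a)}$ is concave between consecutive lengths of strings of color $a$. Being eventually constant, it is nondecreasing after the last such length.

Let $\mcS(L)$ be the set of all rigged configurations with array $L$. Let $\mcV(L)$ be the subset of \defn{valid} ones, those with all colabels nonnegative. A valid $x$ is \defn{highest weight} if its labels are also nonnegative. We display $x$ by its lengths, with colabels as subscripts and with color $1$ on the left, as in $(2_0,1_1\,|\,1_0)$. An exponent indicates repetition, and $\zero$ is the empty rigged configuration.

The crystal operators of~\cite{S06,SS15} make sense on all of $\mcS(L)$. Let $-\ve_a(x)\leq0$ be the least label of color $a$. If $\ve_a(x)>0$, then $e_a$ takes a shortest string of color $a$ with this label, removes a box from it, and raises its label by $1$. The operator $f_a$ takes a longest such string, adds a box, and lowers its label by $1$. Both keep the colabels of all other strings. Thus, if $e_a$ removes a box in column $\ell$, then
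\begin{equation}
\label{eq:change}
\text{the other labels of color $a''\in I_0$ change by $A_{a''a}$ at lengths $\geq\ell$, and not at all at lengths $<\ell$.}
\end{equation}
In terms of labels, therefore, $e_a$ does not depend on $L$. A string that reaches length $0$ is deleted. We call the step \defn{defective} if this discards a nonzero label, that is, if $\ell=1$ and $\ve_a(x)\geq2$.

The crystal $\RC(B)$ is generated from the highest weight elements of $\mcV(L_B)$ by these operators, where $f_ax$ is declared to be zero if it is not valid.

\begin{lemma}
\label{lem:undo}
If $n=\ve_a(x)>0$, then $\ve_a(e_ax)\leq n-1$, with strict inequality exactly when the step is defective. Conversely, given $x'\in\mcS(L)$ and $n>\ve_a(x')$, there is exactly one $x\in\mcS(L)$ with $\ve_a(x)=n$ and $e_ax=x'$. If $n=\ve_a(x')+1$, then $x=f_ax'$.
\end{lemma}

\begin{proof}
Let $e_a$ act in column $\ell$. The shortened string gets label $1-n$. The other labels of color $a$ become at least $1-n$ at lengths less than $\ell$, and at least $2-n$ at lengths $\ell$ or more. So a step that is not defective is undone by $f_a$. After a defective step all labels of color $a$ are at least $2-n$, and the step is undone by inserting a string of length $1$ and label $-n$, keeping all colabels. Read backwards, the same inequalities show that these two rules give a preimage of any $x'$.
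\end{proof}

\subsection{Statistics}

The \defn{local energy} $H$ on a product of two KR crystals is constant on components and has $H(u)=0$. It changes by $+1$ (resp.\ $-1$) under $e_0$ if $e_0$ acts on the left (resp.\ right) factor both before and after applying $R$, and it is unchanged otherwise. For $B^{r,s}$ put $D(b)=H(b\ot b^\sharp)-H(u\ot b^\sharp)$, where $b^\sharp$ is the element of $B(0)$, which has $\vp_0(b^\sharp)=s$. By~\cite{Yam07},
\begin{equation}
\label{eq:D_single}
D=s-n \text{ on } B(n\Lambda_1)\subseteq B^{1,s},\qquad D=0,1,2,3 \text{ on } \sU,\sY,\sZ,\sO \text{ respectively}.
\end{equation}
For $b=b_N\ot\dots\ot b_1$, let $R_i$ and $H_i$ act in positions $i+1,i$, and let $b^{(j)}$ be the rightmost factor of $R_1\cdots R_{j-1}b$. The \defn{energy} is
\[
D(b)=E(b)+\sum_jD(b^{(j)}),\qquad\text{where}\quad E=\sum_{i<j}H_iR_{i+1}\cdots R_{j-1}.
\]
We have $HR=H$ and $(H_2+H_1R_2)R_1=H_2+H_1R_2$~\cite[Sec.~2]{OSS03}, so $E$ is invariant under $R$. The multiset of the $b^{(j)}$ is also invariant, by the uniqueness of $R$.

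The \defn{cocharge} of $x\in\mcS(L)$ is
\[
\cc(x)=\frac12\sum_k(\beta_k|\beta_k)+\sum_a t_a\cdot(\text{sum of the labels of color }a),
\]
and $\cc^*(x)$ is defined in the same way from the colabels. The \defn{complement map} $\eta$ exchanges labels and colabels on highest weight elements and is extended to $\RC(B)$ as a crystal isomorphism.

\begin{remark}
The weights $t_a$ are those of~\cite{HKOTT02}. They are omitted from the displayed definition in~\cite{Scr16} but are present in the virtual cocharge used in its proofs. Without them $\cc$ would not be constant on components.
\end{remark}

\begin{lemma}
\label{lem:cc}
The difference $\cc(e_ax)-\cc(x)$ is $t_a(\ve_a(x)-1)$ for a defective step and $0$ otherwise. Moreover,
\[
\cc(x)+\cc^*(x)=N_L(x):=\sum_{a,i,j}t_a\min(i,j)\,m_i^{(a)}L_j^{(a)}.
\]
\end{lemma}

\begin{proof}
Removing a box in column $\ell$ changes the quadratic term by $-(\beta_\ell-\alpha_a|\alpha_a)-t_a$. By~\eqref{eq:change}, the other labels contribute $(\beta_\ell-\alpha_a|\alpha_a)$, and the shortened string contributes $t_a$. A defective step then discards the label $1-\ve_a(x)$. For the second claim, the sum of $t_ap_i^{(a)}$ over all strings is $N_L(x)-\sum_k(\beta_k|\beta_k)$.
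\end{proof}

\section{The bijection}
\label{sec:bijection}

\subsection{Algorithm $\delta$}

We recall the algorithm of~\cite[Sec.~3.1]{Scr16}. Let $x\in\mcV(L^{1,1}+L)$. Each step selects a shortest string of positive length with the stated properties, and the algorithm stops once it returns a letter.
\begin{enumerate}[(D1)]
\item Select a singular string of color $1$, of length $\ell_1$. If there is none, return $1$.
\item Select a singular string of color $2$ and length $\ell_2\geq\ell_1$. If there is none, return $2$.
\item Among the unselected strings of color $1$ and length at least $\ell_2$, let $\ellbar_3$ be the least length of a singular one and $\ell_3$ that of a quasi-singular one, with $\infty$ if there is none. If both are infinite, return $3$.
\begin{itemize}
\item[(Q)] If only $\ell_3$ is finite, select that string and return $0$.
\item[(P)] If $\ellbar_3=1$, select the singular string and return $\emptyset$.
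\item[(Q,S)] If $\ell_3<\ellbar_3<\infty$, select both strings.
\item[(S)] In the remaining case, select the singular string twice.
\end{itemize}
\item If $\ellbar_3=\ell_2$, select the string of (D2) again and put $\ellbar_2=\ell_2$. Otherwise select a singular string of color $2$ and length $\ellbar_2\geq\ellbar_3$, and if there is none, return $\bth$.
\item If $\ellbar_2=\ell_1$, select the string of (D1) again. Otherwise select an unselected singular string of color $1$ and length at least $\ellbar_2$, and if there is none, return $\btw$. Return $\bon$.
\end{enumerate}
Now remove one box for each selection and change the array to $L$. Unselected strings keep their labels. Selected strings become singular, except that the longer string in case (Q,S) becomes quasi-singular. If $c$ is the letter returned and $y$ is the result, we write $\delta(x)=c\ot y$.

\subsection{Star operators}

Following~\cite{SalS18}, define $\ve_a^*$ and $e_a^*$, and their defective steps, by exchanging the roles of labels and colabels. Thus $x$ is valid if and only if $\ve_1^*(x)=\ve_2^*(x)=0$. Put $\kappa_a=\vp_a+\ve_a^*$. The next lemma is a version, for any $L$ and any labels, of the relations proved for $B(\infty)$ in~\cite[Sec.~4]{SalS18}.

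\begin{lemma}
\label{lem:rank_one}
Let $x\in\mcS(L)$. Fix $a$ and omit it from the notation.
\begin{enumerate}[\upshape(1)]
\item We have $\kappa(x)\geq0$. The operator $e$ does not increase $\ve^*$, and $e^*$ does not increase $\ve$.
\item If $\ve(x)>0$ and $\ve^*(x)>0$, then one of the following holds.
\begin{enumerate}[\upshape(A)]
\item $\kappa(x)=0$, $ex=e^*x$, and neither step is defective.
\item $\ve^*(ex)=\ve^*(x)$, $\ve(e^*x)=\ve(x)$, $e^*ex=ee^*x$, and $e^*$ is defective on $ex$ if and only if it is defective on $x$.
\end{enumerate}
\end{enumerate}
In particular, $\mcV(L)$ is closed under $e_1$ and $e_2$, and $\vp_a\geq0$ on it.
\end{lemma}

\begin{proof}
Strings have color $a$ unless stated otherwise. The \defn{type} $(\xi,\xi^*)$ of a string is its label plus $\ve(x)$ together with its colabel plus $\ve^*(x)$. We keep these two shifts when operators are applied. In $x$ all types are nonnegative, and a string of length $i$ has $\xi+\xi^*=q_i:=p_i+\ve(x)+\ve^*(x)$. Let $\ell$ and $\ell^*$ be the least lengths of strings with $\xi=0$ and with $\xi^*=0$. By concavity,
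\begin{equation}
\label{eq:q}
q_i\geq0 \text{ for all } i\leq\infty,\qquad q_i\geq1 \text{ for } i<\max(\ell,\ell^*).
\end{equation}
The operator $e$ produces a string of length $\ell-1$ and type $(1,q_{\ell-1}-1)$, and it keeps $\xi^*$ on the other strings. Together with the symmetric statement and $\kappa(x)=q_\infty$, this proves~(1).

For~(2), let $k=\min(\ell,\ell^*)\geq1$, and let $j<k$ be the largest smaller length that occurs. Then $q_j\geq2$, and $q$ is concave on $[j,k]$.

\emph{Case 1: $q_{k-1}=1$.} Concavity forces $j\leq k-2$ and $(q_{k-2},q_{k-1},q_k)=(2,1,0)$. So $\ell=\ell^*=k$, and by~\eqref{eq:concave} no string of either color has length $k-1$. Each of $e$ and $e^*$ shortens a string of length $k$, giving it type $(1,0)$ or $(0,1)$. The other operator then shortens it again, to type $(1,1)$. The two orders differ only in which operator acts in column $k$ and which in column $k-1$. This does not matter to the other strings, since none has length $k-1$. Hence~(B) holds.

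\emph{Case 2: $q_{k-1}\geq2$, and $e$ and $e^*$ can be taken to act on different strings $S$ and $S^*$.} The string produced by $e$ has $\xi^*\geq1$ if $\ell=k$, and it has length at least $\ell^*$ otherwise. So $e^*$ still acts on $S^*$ in $ex$, and likewise $e$ acts on $S$ in $e^*x$. In either order $S$ ends with $\xi=1$, $S^*$ ends with $\xi^*=1$, and the remaining labels change by~\eqref{eq:change}. Hence~(B) holds.

\emph{Case 3: $q_{k-1}\geq2$, and both operators act on the only string $S$ of length $k$.} Then $q_k=0$, and~\eqref{eq:concave} gives $q_{k-1}+q_{k+1}\leq2$. So $q_{k-1}=2$ and $q_{k+1}=0$. Let $k'\leq\infty$ be the next length that occurs. By concavity $q$ vanishes on $[k,k']$, and by~\eqref{eq:concave} no string of the other color has its length in $[k,k')$. Each of $e$ and $e^*$ gives $S$ the type $(1,1)$. If $k'=\infty$, no other string is affected and~(A) holds. If $k'<\infty$, the other operator then shortens a string of length $k'$, changing its type from $(2,0)$ or $(0,2)$ to $(1,1)$. The two orders agree because no other string has its length in $[k,k')$. Hence~(B) holds.

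In Cases 1 and 3 a string can reach length $0$ only with type $(1,1)$. Then $q_0=2$ and $\ve(x)=\ve^*(x)=1$, so no step is defective.
\end{proof}

Write $x\sim_a(n,y)$ if $n=\ve_a^*(x)$, $y=(e_a^*)^nx$, and none of these $n$ steps is defective. The next lemma is the analog of Kashiwara's embedding~\cite[Thm.~2.2.1]{K93}.

\begin{lemma}
\label{lem:embedding}
Let $x\sim_a(n,y)$.
\begin{enumerate}[\upshape(1)]
\item We have $\ve_a(x)=\max\bigl(\ve_a(y),\,n-\inner{h_a}{\wt y}\bigr)$. If this is positive, then $e_ax\sim_a(n-1,y)$ when $n>\vp_a(y)$, and $e_ax\sim_a(n,e_ay)$ otherwise.
\item We have $\ve_{a'}(x)=\ve_{a'}(y)$. If this is positive, then $e_{a'}x\sim_a(n,e_{a'}y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A rigged configuration is determined by two independent data: its strings of color $a$ with their colabels, and its strings of color $a'$ with their labels. The operator $e_a^*$ reads and changes only the first, and $e_{a'}$ only the second. This proves~(2).

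We prove~(1) by induction on $n$, omitting the index $a$. The case $n=0$ is Lemma~\ref{lem:rank_one}(1). Let $n\geq1$ and $x'=e^*x$, so that $x'\sim(n-1,y)$. By induction, $\kappa(x')=\max(\vp(y)-n+1,0)$. If $x$ is in case~(A), then $\kappa(x')=0$, so $n>\vp(y)$. Then $ex=x'$ and $\ve(x)=\ve(x')+1=n-\inner{h}{\wt y}$. Otherwise $x$ is in case~(B) or has $\ve(x)=0$, and in both cases $\ve(x')=\ve(x)$. Then $\kappa(x')=\kappa(x)+1\geq1$, so $n\leq\vp(y)$ and $\ve(x)=\ve(y)$. If this is positive, then $e^*ex=ex'\sim(n-1,ey)$, so $ex\sim(n,ey)$.
\end{proof}

\subsection{The map $\delta$ in terms of star operators}

Attach a word $n_1n_2n_3n_4n_5$ to each letter $c\neq\emptyset$ as follows:
\begin{equation}
\label{eq:words}
\begin{array}{c|ccccccc}
c & 1&2&3&0&\bth&\btw&\bon\\ \hline
n_1n_2n_3n_4n_5 & 00000&10000&11000&11100&11200&11210&11211
\end{array}
\end{equation}

\begin{prop}
\label{prop:delta_star}
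Let $x\in\mcV(L^{1,1}+L)$, and let $x_0\in\mcS(L)$ have the same strings and labels. With $(a_1,\dots,a_5)=(1,2,1,2,1)$, put $n_j=\ve^*_{a_j}(x_{j-1})$ and $x_j=(e^*_{a_j})^{n_j}x_{j-1}$. One of these steps is defective if and only if $\delta$ returns $\emptyset$. Otherwise $x_5$ is valid and $\delta(x)=c\ot x_5$, where $c$ has the word $n_1\cdots n_5$.
\end{prop}

\begin{proof}
Call a string \defn{fresh} if it has not yet been shortened, and write $i$ for its length and $\gamma$ for its colabel in $x$. Fresh strings keep their labels. When $e_1^*$ (resp.\ $e_2^*$) acts in column $k$, the other colabels at lengths $\geq k$ in colors $1$ and $2$ change by $+2$ and $-1$ (resp.\ $-3$ and $+2$). After block $j$ the colabels of color $a_j$ are nonnegative, and the string shortened last is singular. In particular, if $n_j=0$, then $x_{j-1}$ is valid and all later blocks are empty.

In $x_0$ the colabels of color $1$ are $\gamma-1$, so block 1 performs (D1). In $x_1$ the colabels of color $2$ are $\gamma-1$ for $i\geq\ell_1$ and $\gamma$ otherwise, so block 2 performs (D2).

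In $x_2$ the fresh strings with $i\geq\ell_2$ have colabel $\gamma-2$ in color $1$ and $\gamma+1$ in color $2$, and all other colabels are nonnegative. Hence $n_3=2$ if $\ellbar_3<\infty$, $n_3=1$ in case (Q), and $n_3=0$ otherwise. In case (Q), $x_3$ is valid. If $n_3=2$, the first box lies in column $\ellbar_3$, and this step is defective exactly in case (P). Outside (P) it leaves a string of length $\ellbar_3-1$ and colabel $-1$, so the second box lies in column $k=\min(\ell_3,\ellbar_3-1)$. This is (Q,S) or (S), and in (Q,S) the second box raises the colabel of the longer string to $1$.

Suppose $\ellbar_3>\ell_2$, so that $k\geq\ell_2$. In $x_3$, negative colabels of color $2$ occur only on fresh strings with $i\geq\ellbar_3$, where the colabel is $\gamma-1$. In $x_4$, negative colabels of color $1$ occur only on fresh strings with $i\geq\ellbar_2$, where the colabel is again $\gamma-1$. So blocks 4 and 5 perform (D4) and (D5).

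Suppose $\ellbar_3=\ell_2$, so that $k=\ell_2-1$. In $x_3$ the string of (D2) has colabel $-1$ and length $k$. No colabel of color $2$ is smaller, and those of shorter strings are nonnegative. So block 4 shortens this string again. The two boxes in column $k$ together lower the other colabels of color $1$ at lengths $\geq k$ by one, and these were nonnegative before. If $\ell_1=\ell_2$, the string of (D1) gets colabel $-1$ and block 5 shortens it again. If $\ell_1<\ell_2$, the fresh strings of color $1$ have colabel $\gamma$ for $i=k$ and $\gamma-1$ for $i>k$. Either way block 5 performs (D5).

The box of block 5 is not to the left of the box of block 4, and block 4 raised the colabels of color $2$ at those lengths to at least $1$. So $x_5$ is valid. Finally, after a string is shortened for the last time, all later boxes lie in columns beyond its length, apart from the exception noted in (Q,S). So the selected strings end with the colabels that $\delta$ prescribes.
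\end{proof}

\begin{ex}
For $x=(4_0,1_0\,|\,3_0)$ we have
\[
x_0=(4_{-1},1_{-1}\,|\,3_0)\xrightarrow{e_1^*}(4_1\,|\,3_{-1})\xrightarrow{e_2^*}(4_{-2}\,|\,2_0)\xrightarrow{e_1^*}(3_{-1}\,|\,2_0)\xrightarrow{e_1^*}(2_0\,|\,2_0).
\]
The word is $11200$, so $\delta(x)=\bth\ot(2_0\,|\,2_0)$.
\end{ex}

\subsection{Extending to arbitrary tensor factors}

The remaining maps of~\cite{Scr16} are
\[
\ls\colon\mcV(L^{r,s}+L)\to\mcV(L^{r,1}+L^{r,s-1}+L)\quad(s\geq2),
\qquad
\lb\colon\mcV(L^{2,1}+L)\to\mcV(2L^{1,1}+L).
\]
The map $\ls$ keeps all labels, so it raises the colabels of color $r$ at lengths less than $s$ by one. The map $\lb$ adds a singular string of color $1$ and length $1$, and it leaves the vacancy numbers unchanged.

\begin{prop}
\label{prop:morphisms}
The maps $\ls$, $\lb$, and $\delta\colon\mcV(L^{1,1}+L)\to B^{1,1}\ot\mcV(L)$ are injective morphisms.
\end{prop}

\begin{proof}
Injectivity is clear for $\ls$ and $\lb$. For $\delta$ it follows from Proposition~\ref{prop:delta_star}, because steps that are not defective can be undone and case (P) only deletes three singular strings of length $1$. All three maps preserve weights, and $\ls$ is a morphism because it keeps labels.

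Suppose that we add singular strings of length $1$ to a valid $y$, changing the array so that the vacancy numbers are kept. By~\eqref{eq:q} the new labels satisfy $p_1^{(a)}\geq-\ve_a(y)$, strictly if $e_a$ acts on $y$ in a column $\ell\geq2$. So $\ve_a$ is unchanged, $e_a$ can be taken to act on the same string as before, and the new strings stay singular. This handles $\lb$. It also handles $\delta$ in case (P), where $x$ is obtained from $y$ by adding $(1_0,1_0\,|\,1_0)$ and $e_a(\emptyset\ot y)=\emptyset\ot e_ay$.

Now let $\delta(x)=c\ot y$ with $c\neq\emptyset$, and apply Lemma~\ref{lem:embedding} to each of the five blocks. Consider the lists
\[
a=1:\quad n_5,\quad n_3-3n_4+2n_5,\quad n_1-3n_2+2n_3-3n_4+2n_5;
\qquad\quad
a=2:\quad n_4-n_5,\quad n_2-n_3+2n_4-n_5.
\]
If $\mu$ is the maximum of the list for $a$, the lemma gives $\ve_a(x)=\max(\ve_a(y),\mu-\inner{h_a}{\wt y})$. Suppose this is positive. If $\mu\leq\vp_a(y)$, then $e_a$ acts on $y$ and keeps the word. Otherwise it keeps $y$ and lowers by one the leading $n_j$ of the first maximal entry of the list. No defective star step arises. For each of the seven words in~\eqref{eq:words} one reads off that $\mu=\ve_a(c)$ and that, when $\mu>0$, the lowered word is that of $e_ac$. This is the rule~\eqref{eq:tensor}.
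\end{proof}

Let $B=\bigotimes_iB^{r_i,s_i}$. Removing its factors from left to right by $\ls$, $\lb$, and $\delta$ gives an injective morphism
\[
\Phi_B\colon\mcV(L_B+L)\to(B^{1,1})^{\ot\sum_ir_is_i}\ot\mcV(L).
\]
For $L=0$, the word that $\Phi_B$ returns on $\RC(B)$ is the map $\Phi$ of~\cite{Scr16}. From now on we identify the sets $\mcV(L)$ with one set $\mcV$ by \emph{keeping colabels}. Then $\Phi_B$ and $\cc^*$ do not depend on $L$, although $e_a$ and $\cc$ do. So we are free to study $\Phi_B$ with $L=0$.

\begin{lemma}
\label{lem:target}
Let $C$ be a finite direct sum of crystals $B(\lambda)$, and let $z=b\ot y\in C\ot\mcV(0)$. Then $\vp_a(z)\geq0$, and the following hold.
\begin{enumerate}[\upshape(1)]
\item $\ve_1(z)=\ve_2(z)=0$ if and only if $y=\zero$ and $b$ is highest weight. Every $z$ reaches such an element after finitely many raising operators.
\item If $n=\ve_a(z)>0$, then $\ve_a(e_az)\leq n-1$, with strict inequality exactly when $e_a$ acts defectively on $y$. Moreover, $z$ is determined by $e_az$ and $n$.
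\end{enumerate}
\end{lemma}

\begin{proof}
We have $\vp_a(z)\geq\vp_a(b)\geq0$. If $\ve_1(y)=\ve_2(y)=0$, then $\wt y=-\sum_k\beta_k$ is dominant by Lemma~\ref{lem:rank_one}, so $y=\zero$. Each raising operator raises $b$ or removes a box from $y$. This gives~(1).

For~(2), write $e_az=b'\ot y'$ and $d=\ve_a(b')-\inner{h_a}{\wt y'}$. If $e_a$ acts on $b$, then $d=n-1\geq\ve_a(y')$. If it acts on $y$, then $d\leq n-2$ and $n=\ve_a(y)$. So $d$ tells us which factor changed, and Lemma~\ref{lem:undo} gives the rest.
\end{proof}

\begin{prop}
\label{prop:rigid}
Let $C$ be as above. A morphism $\Psi\colon\mcV(L)\to C\ot\mcV(0)$ is determined by its values on highest weight elements. Its image is $T\ot\mcV(0)$, where $T$ is the union of the components of $C$ that these values meet.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:target}(2), if $\ve_a(x)>0$, then $\Psi(x)$ is determined by $\Psi(e_ax)$ and $\ve_a(x)$. The first claim follows by induction on the number of boxes.

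The image is closed under $e_a$. Conversely, suppose that $n=\ve_a(z)>0$ and $e_az=\Psi(x')$. Lemma~\ref{lem:undo} gives $x\in\mcS(L)$ with $\ve_a(x)=n$ and $e_ax=x'$. Its colabels of color $a'$ are those of $x'$, and $\vp_a(x)=\vp_a(z)\geq0$. If $\ve_a^*(x)>0$, then $\kappa_a(x)>0$, so case~(B) of Lemma~\ref{lem:rank_one} gives $\ve_a^*(x')>0$, which is false. Hence $x$ is valid, and $\Psi(x)=z$ by Lemma~\ref{lem:target}(2). So both the image and $T\ot\mcV(0)$ are closed under the $e_a$ and under taking their preimages. They have the same highest weight elements, so they are equal.
\end{proof}

Let $T^{r,s}\subseteq(B^{1,1})^{\ot rs}$ be the crystal generated by the words that $\Phi$ returns on the highest weight elements of $\RC(B^{r,s})$. These are the reading words of the \defn{KR tableaux}. Put $T_B=\bigotimes_iT^{r_i,s_i}$.

\begin{cor}
\label{cor:factor}
For all $B$ and $L$, the map $\Phi_B\colon\mcV(L_B+L)\to T_B\ot\mcV(L)$ is a bijective morphism.
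\end{cor}

\begin{proof}
For a single factor and $L=0$, apply Proposition~\ref{prop:rigid}. Bijectivity does not depend on $L$, and a general $\Phi_B$ is a composite of the maps for single factors.
\end{proof}

We write $b\cdot y=\Phi_B^{-1}(b\ot y)$ and $[b]=b\cdot\zero$. Then $(b'\ot b)\cdot y=b'\cdot(b\cdot y)$.

\section{Filling map}
\label{sec:filling}

To identify $T^{1,s}$ and $T^{2,1}$ we use Kleber's argument~\cite{Kle98}. For a highest weight element of $\RC(B^{r,s})$, \eqref{eq:q} shows that every $\min(i,s)\Lambda_r-\beta_1-\dots-\beta_i$ is dominant. Also $\beta_1\geq\beta_2\geq\dots\geq0$. The dominant weights below $\Lambda_2$ form the chain $\Lambda_2>\Lambda_1>0$. Put $z_m=(m_0,m_0\,|\,m_0)$.

\begin{prop}
\label{prop:fill_1}
The highest weight elements of $\RC(B^{1,s})$ are the $z_m$ with $0\leq m\leq s$. The word $\Phi(z_m)$ consists of $s-m$ letters $1$, then $\lfloor m/2\rfloor$ copies of $\bon\ot1$, and then $\emptyset$ if $m$ is odd.
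\end{prop}

\begin{proof}
As long as $\beta_1=\dots=\beta_{k-1}=\Lambda_1$, dominance forces $\beta_k\in\{0,\Lambda_1\}$, with $\beta_k=0$ if $k>s$. So the strings are those of some $z_m$, and their vacancy numbers vanish. If $m<s$, removing the first letter returns $1$ and leaves $z_m$. If $m=s\geq2$, it returns $\bon$ and leaves $z_{s-2}$. If $m=s=1$, it returns $\emptyset$.
\end{proof}

Thus $1^{s-m}\mapsto\Phi(z_m)$ extends to an isomorphism $B^{1,s}\cong T^{1,s}$. This is the filling map of~\cite{Scr16}.

\begin{prop}
\label{prop:fill_2}
The highest weight elements of $\RC(B^{2,1})$ are $\zero$, $(1_0\,|\,1_0)$, $(1_1\,|\,1_0)$, and $(1_0^3\,|\,1_0^2)$. Their words are $2\ot1$, $\emptyset\ot1$, $0\ot1$, and $\emptyset\ot\emptyset$, and their values of $\cc^*$ are $0,1,2,3$.
\end{prop}

\begin{proof}
Dominance gives $\beta_1\in\{0,\alpha_1+\alpha_2,\Lambda_2\}$. It then gives $\beta_2=0$, since $\Lambda_1\not\leq\alpha_1+\alpha_2$. The only nonzero vacancy number of a string is $p_1^{(1)}=1$, for $\beta_1=\alpha_1+\alpha_2$. Now apply $\lb$, and then $\delta$ twice.
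\end{proof}

We identify these four components with $\sU,\sY,\sZ,\sO$ in this order. This is the only identification for which $\Phi\circ\eta$ can send cocharge to energy on $B^{2,1}$, so it agrees with~\cite{Scr16}. Since $\cc^*(z_m)=m$, comparison with~\eqref{eq:D_single} gives
\begin{equation}
\label{eq:one_body}
\cc^*[b]=D(b)\qquad\text{for every highest weight $b$ in $B^{1,s}$ or $B^{2,1}$}.
\end{equation}

\section{Main results}
\label{sec:main}

\subsection{The classical crystal isomorphism}

\begin{thm}
\label{thm:iso}
For every $B=\bigotimes_iB^{r_i,s_i}$ of type $D_4^{(3)}$, the map $\Phi\colon\RC(B)\to T_B$ is an isomorphism of classical crystals, with inverse $b\mapsto[b]$. If all factors are of the form $B^{1,s}$ or $B^{2,1}$, the filling map identifies $T_B$ with $B$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:factor} with $L=0$, the map $b\mapsto[b]$ is an injective morphism, and its image contains every highest weight element. If $f_ab\neq0$, then $[f_ab]=f_a[b]$ by Lemma~\ref{lem:undo}. If $f_ab=0$, then $\vp_a(f_a[b])=-1$, so $f_a[b]$ is not valid. Hence the image is $\RC(B)$ and the map commutes with all crystal operators. The last claim is Section~\ref{sec:filling}.
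\end{proof}

From now on all factors are of the form $B^{1,s}$ or $B^{2,1}$.

\subsection{The combinatorial $R$-matrix}

Since $\RC(B)$ does not depend on the order of the factors, the equation $[\rho(b)]=[b]$ defines a classical isomorphism $\rho\colon B_2\ot B_1\to B_1\ot B_2$. We will show that $\rho=R$.

\begin{lemma}
\label{lem:local}
For $b\in B_2\ot B_1$ and any $y\in\mcV$, we have $\rho(b)\cdot y=b\cdot y$.
\end{lemma}

\begin{proof}
For $L=0$, the morphisms $(\rho\ot1)\circ\Phi_{B_2\ot B_1}$ and $\Phi_{B_1\ot B_2}$ agree on highest weight elements. Apply Proposition~\ref{prop:rigid}.
\end{proof}

For a highest weight element $p$, define $p^\eta$ in the same crystal by $[p^\eta]=\eta[p]$. On a single factor this exchanges the highest weight elements of $\sY$ and $\sZ$ and fixes the others. For a letter $c\neq\emptyset$ with word $n_1\cdots n_5$, put $F_c=f_1^{n_1}f_2^{n_2}f_1^{n_3}f_2^{n_4}f_1^{n_5}$.

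\begin{lemma}
\label{lem:mirror}
Let $B$ be a single factor, let $p\in B^{1,1}\ot B$ be highest weight, and write $p^\eta=c\ot b$. If $c\neq\emptyset$, then $\rho(p)=F_c(b^\eta)\ot1$. If $c=\emptyset$, then $\rho(p)$ has right factor $\emptyset$.
\end{lemma}

\begin{proof}
Let $c\neq\emptyset$. Apply Proposition~\ref{prop:delta_star} to $[c\ot b]=\eta[p]$ and exchange labels with colabels. This shows that $[p]$, regarded in $\mcV(L_B)$ with the same colabels, is $F_c[b^\eta]=[F_c(b^\eta)]$. Since $[1]=\zero$, it equals $[F_c(b^\eta)\ot1]$. The crystals $B(\Lambda_1)\ot B$ and $B\ot B(\Lambda_1)$ have equally many components, so these elements exhaust the highest weight elements with right factor $1$.
\end{proof}

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
p & [p] & \text{range} & p^\eta & \rho(p)\\ \hline
1\ot1^n & (m_1,m_1\,|\,m_0) & n\leq s-2 & \bon\ot1^{n+2} & 1^{n+1}\bon\ot1\\
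 & & n=s-1 & \emptyset\ot1^s & 1^s\ot\emptyset\\
 & & n=s & p & 1^s\ot1\\ \hline
2\ot1^n & ((m+1)_0,m_1\,|\,m_0) & 1\leq n<s & \bth\ot1^{n+1} & 1^{n-1}20\ot1\\
 & & n=s & p & 1^{s-1}2\ot1\\ \hline
0\ot1^n & ((m+1)_0,(m+1)_1\,|\,(m+1)_0) & n\geq1 & p & 1^{n-1}0\ot1\\ \hline
\bth\ot1^n & ((m+2)_0,(m+1)_0\,|\,(m+1)_0) & n\geq2 & 2\ot1^{n-1} & 1^{n-2}2\ot1\\ \hline
\bon\ot1^n & z_{m+2} & n=1 & p & \bon\ot1\\
 & & n\geq2 & 1\ot1^{n-2} & 1^{n-2}\ot1\\ \hline
\emptyset\ot1^n & (m_0,m_0,1_0,1_0\,|\,m_0,1_0) & n<s & p & 1^n\ot\emptyset\\
 & & n=s & 1\ot1^{s-1} & 1^{s-1}\ot1\\ \hline
\end{array}
\]
\caption{The highest weight elements of $B^{1,1}\ot B^{1,s}$. Here $0\leq n\leq s$ and $m=s-n$, and strings of length $0$ are omitted.}
\label{tab:row}
\end{table}

In $B^{2,1}$, let $\sY_c$ and $\sZ_c$ be the elements corresponding to the letter $c$. In $\sU$, let $\sU_1$, $\sU_{\bon}$, and $\sU_-$ be the elements of weights $\Lambda_1$, $-\Lambda_1$, and $-3\alpha_1-\alpha_2$, and let $\sU_0=F_{\btw}u$.

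\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|}
\hline
p & [p] & \rho(p)\\ \hline
1\ot u & \zero & u\ot1\\ \hline
3\ot u & (1_0\,|\,1_0) & \sY_1\ot1\\
1\ot\sY_1 & (1_1\,|\,1_0) & \sZ_1\ot1\\
1\ot\sZ_1 & (1_2\,|\,1_0) & \sU_1\ot1\\ \hline
\emptyset\ot u & (1_0^2\,|\,1_0) & \sY_2\ot1\\
2\ot\sZ_1 & (1_0^2\,|\,1_1) & u\ot\emptyset\\ \hline
\btw\ot u & (2_0,1_0\,|\,2_0) & \sZ_0\ot1\\
0\ot\sY_1 & (2_1,1_0\,|\,2_0) & \sU_0\ot1\\ \hline
\end{array}
\qquad
\begin{array}{|c|c|c|}
\hline
p & [p] & \rho(p)\\ \hline
2\ot\sY_1 & (2_0\,|\,1_0) & \sZ_2\ot1\\ \hline
\emptyset\ot\sY_1 & (1_0^3\,|\,1_0^2) & \sO\ot1\\
\emptyset\ot\sZ_1 & (1_0^2,1_1\,|\,1_0^2) & \sY_0\ot1\\
0\ot\sZ_1 & (1_0,1_1^2\,|\,1_0^2) & \sY_1\ot\emptyset\\
1\ot\sO & (1_1^3\,|\,1_0^2) & \sZ_1\ot\emptyset\\ \hline
\bon\ot\sY_1 & (2_0^2,1_0\,|\,2_0,1_0) & \sY_{\bon}\ot1\\
\bon\ot\sZ_1 & (2_0^2,1_1\,|\,2_0,1_0) & \sZ_{\bon}\ot1\\ \hline
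\emptyset\ot\sO & (1_0^5\,|\,1_0^3) & \sO\ot\emptyset\\ \hline
\end{array}
\]
\caption{The highest weight elements of $B^{1,1}\ot B^{2,1}$. The map $\eta$ reverses each block.}
\label{tab:column}
\end{table}

\begin{prop}
\label{prop:base}
We have $\rho=R$ on $B^{1,1}\ot B^{1,s}$ and on $B^{1,1}\ot B^{2,1}$.
\end{prop}

\begin{proof}
In Tables~\ref{tab:row} and~\ref{tab:column}, each entry $[p]$ is verified by one application of $\delta$. The vacancy numbers then give $p^\eta$, and Lemma~\ref{lem:mirror} and the weight give $\rho(p)$. The one ambiguity, between $\sY_1\ot\emptyset$ and $\sZ_1\ot\emptyset$, is settled by applying $\lb$ to $(1_1^3\,|\,1_0^2)$, after which $\delta$ returns $0,1,\emptyset$. The first claim is now Theorem~\ref{thm:yamada}.

For the second we need some $e_0$-arrows of $B^{2,1}$. By the definition of $D$, we have $D(e_0b)=D(b)+1$ whenever $\ve_0(b)\geq2$. Also, $B^{2,1}$ is the quotient of a level-zero extremal weight crystal by an automorphism whose weight is three times the null root (\cite{K02}; see~\cite[Sec.~4]{HN06}). So it has a $\ZZ/3$-grading that is constant on components and raised by one under $e_0$. With the weights, the first fact gives all but the last arrow in each of the following $0$-strings. Those arrows show that the grading is $D$ modulo $3$, and this gives the last arrows:
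\[
u\to\sY_2\to\sZ_{\bth}\to\sU_-,\qquad
\sU_1\to\sY_0\to\sZ_{\bon},\qquad
\sY_1\to\sZ_0\to\sU_{\bon},\qquad
\sZ_1\to\sO\to\sY_{\bon}.
\]
We obtain four pairs of $e_0$-chains:
\[
\begin{array}{rlllll}
\text{(i)} & 1\ot u & \to\emptyset\ot u & \to\bon\ot u & \to\bon\ot\sY_2 & \to\bon\ot\sZ_{\bth}\\
 & u\ot1 & \to\sY_2\ot1 & \to\sZ_{\bth}\ot1 & \to\sU_-\ot1 & \to\sU_-\ot\emptyset\\[4pt]
\text{(ii)} & 3\ot u & \to\btw\ot u\\
 & \sY_1\ot1 & \to\sZ_0\ot1\\[4pt]
\text{(iii)} & 1\ot\sY_1 & \to\emptyset\ot\sY_1 & \to\bon\ot\sY_1 & \to\bon\ot\sZ_0 & \to\bon\ot\sU_{\bon}\\
 & \sZ_1\ot1 & \to\sO\ot1 & \to\sY_{\bon}\ot1 & \to\sY_{\bon}\ot\emptyset & \to\sY_{\bon}\ot\bon\\[4pt]
\text{(iv)} & 1\ot\sZ_1 & \to\emptyset\ot\sZ_1 & \to\bon\ot\sZ_1 & \to\bon\ot\sO\\
 & \sU_1\ot1 & \to\sY_0\ot1 & \to\sZ_{\bon}\ot1 & \to\sZ_{\bon}\ot\emptyset
\end{array}
\]
In each pair, $R$ maps the upper chain to the lower one as soon as it does so in one position. In (i) it does so in the first position. Applying $f_1$ to the last position of (ii) gives the third position of (i). The last position of (iii) holds the lowest weight elements of the components of the first position of (ii). The first position of (iv) holds the only remaining highest weight elements of weight $2\Lambda_1$. So $R$ matches all four pairs.

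The elements $\bon\ot\sY_2$, $\bon\ot\sZ_{\bth}$, $\bon\ot\sZ_0$, and $\bon\ot\sO$ lie in the components of $0\ot\sY_1$, $2\ot\sZ_1$, $0\ot\sZ_1$, and $1\ot\sO$. A component of $B^{2,1}\ot B^{1,1}$ is determined by its highest weight and the components of its two factors. Hence the chains show that $R=\rho$ in every row of Table~\ref{tab:column} except those of $2\ot\sY_1$ and $\emptyset\ot\sO$. These two have different weights, so their images are forced.
\end{proof}

The next lemma empties the carrier $B$.

\begin{lemma}
\label{lem:empty}
Let $B=\bigotimes_iB^{r_i,s_i}$, $M=\sum_is_i$, and $v=1^{\ot M}\ot(2\ot1)^{\ot M}$. For each $b\in B$ there is a word $w\in(B^{1,1})^{\ot3M}$ with $[v\ot b]=[u\ot w]$, and then $R(v\ot b)=u\ot w$.
\end{lemma}

\begin{proof}
For $u\in B^{r,s}$, the definition of $\Phi_B$ shows that $u\cdot y$ is $y$ with each colabel of color $r$ and length $i$ raised by $\min(i,s)$. In particular, the letter $1$ raises the colabels of color $1$ by one. The word $2\ot1$ raises those of color $2$ by one and then applies $\lb$. So all colabels of $[v\ot b]$ at positive lengths are at least $M$, and $[v\ot b]=u\cdot y$ for some valid $y$. By Theorem~\ref{thm:iso}, $y=[w]$ for a word $w$. Moving $B$ past $v$ uses only pairs of factors that include $B^{1,1}$. So the last claim follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:base}.
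\end{proof}

\begin{thm}
\label{thm:R}
For any product of factors $B^{1,s}$ and $B^{2,1}$ and any reordering $R$ of it, we have $[R(b)]=[b]$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:local} it suffices to take $b\in B_2\ot B_1$. Let $[v\ot b]=[u\ot w]$ as in Lemma~\ref{lem:empty}. Then also $[v\ot\rho(b)]=[R(u)\ot w]$, so $R$ sends $v\ot\rho(b)$ to $R(u)\ot w$. Since $R$ sends $v\ot b$ to $u\ot w$, uniqueness shows that it sends $v\ot R(b)$ to $R(u)\ot w$ too. Hence $\rho(b)=R(b)$.
\end{proof}

\subsection{Cocharge and energy}

Put $\Delta(b,y)=\cc^*(b\cdot y)-\cc^*(y)$. If $R(b_2\ot b_1)=b_1'\ot b_2'$, put
\[
K(b_2\ot b_1)=\cc[b_2\ot b_1]-\cc[b_2]-\cc[b_1'].
\]
By Lemma~\ref{lem:cc} and Theorem~\ref{thm:iso}, $\cc[b]$ depends only on the component of $b$. So $K$ is constant on components, and $KR=K$ and $K(u)=0$.

\begin{lemma}
\label{lem:K}
For every $y\in\mcV$ we have $\Delta(b_2,b_1\cdot y)=K(b_2\ot b_1)+\Delta(b_2',y)$. Consequently, for every $b=b_N\ot\dots\ot b_1$,
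\begin{equation}
\label{eq:K_sum}
\cc^*[b]=\sum_{i<j}K_iR_{i+1}\cdots R_{j-1}(b)+\sum_j\cc^*[b^{(j)}].
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ lie in any product $B$, and regard $x=b\cdot y$ in $\mcV(L_B)$ and $y$ in $\mcV(0)$. By Lemmas~\ref{lem:undo} and~\ref{lem:target}, $e_a$ is defective on $x$ exactly when it acts defectively on $y$, and then $\ve_a(x)=\ve_a(y)$. So by Lemma~\ref{lem:cc}, $\cc(x)-\cc(y)$ is unchanged by raising operators, and it equals $\cc[b]$. The second part of that lemma turns this into
\[
\Delta(b,y)=N_{L_B}(b\cdot y)-\cc[b].
\]
Apply this three times to $x=b_2\cdot(b_1\cdot y)=b_1'\cdot(b_2'\cdot y)$. Since $N_L$ is additive in $L$, we get
\[
\Delta(b_2,b_1\cdot y)+\Delta(b_1',b_2'\cdot y)-\Delta(b_1'\ot b_2',y)=K(b_2\ot b_1).
\]
The last two terms on the left sum to $-\Delta(b_2',y)$, which proves the first claim. For~\eqref{eq:K_sum}, write $\cc^*[b]=\sum_j\Delta(b_j,[b_{j-1}\ot\dots\ot b_1])$ and apply the first claim $j-1$ times to the $j$-th term.
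\end{proof}

\begin{thm}
\label{thm:energy}
Let $B$ be any product of factors $B^{1,s}$ and $B^{2,1}$ of type $D_4^{(3)}$. Then $D(\Phi(\eta x))=\cc(x)$ for all $x\in\RC(B)$.
\end{thm}

\begin{proof}
Both sides are constant on components, so we must show that $D(b)=\cc^*[b]$ for highest weight $b$. The $b^{(j)}$ are then highest weight. By~\eqref{eq:one_body} and~\eqref{eq:K_sum}, it suffices to prove that $g=K-H$ vanishes on every product of two factors. We have $gR=g$ and $g(u)=0$. The function
\[
G(b)=\sum_{i<j}g_iR_{i+1}\cdots R_{j-1}(b)=\cc^*[b]-\sum_j\cc^*[b^{(j)}]-E(b)
\]
is invariant under $R$ by Theorem~\ref{thm:R}.

First consider $B^{1,1}\ot B^{1,1}$, where $R$ is the identity and $K(c_2\ot c_1)=\cc^*[c_2\ot c_1]-2\cc^*[c_1]$. On the highest weight elements
\[
1\ot1,\quad 2\ot1,\quad 0\ot1,\quad \bon\ot1,\quad \emptyset\ot1,\quad 1\ot\emptyset,\quad \emptyset\ot\emptyset,
\]
Table~\ref{tab:row} gives $K=0,1,2,2,1,1,2$. Along each of the $e_0$-chains
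\[
1\ot1\to\emptyset\ot1\to\bon\ot1\to\bon\ot\emptyset,
\qquad
1\ot2\to\emptyset\ot2\to\bon\ot2\to\bon\ot\bth,
\]
$H$ takes the values $0,1,2,1$, and it rises by one along $1\ot\emptyset\to\emptyset\ot\emptyset$. The elements $\bon\ot2$ and $\bon\ot\bth$ lie in the components of $0\ot1$ and $2\ot1$. So $H=K$ here.

Next consider $c\ot b\in B^{1,1}\ot B_1$, and let $R(c\ot b)=b'\ot c'$. For any letter $d$, the first case gives
\[
G(d\ot c\ot b)=2g(c\ot b),\qquad G(d\ot b'\ot c')=g(c\ot b)+g(d\ot b').
\]
Hence $g(c\ot b)=g(d\ot b')$. Repeat this, taking for $d$ the letters of the word $v$ of Lemma~\ref{lem:empty} from right to left, and then the letter $1$. We arrive at $g(c\ot b)=g(1\ot u)=0$.

Finally, let $b\in B_2\ot B_1$ and $R(v\ot b)=u\ot w$. Every term of $G$ that involves a factor $B^{1,1}$ vanishes. Therefore $g(b)=G(v\ot b)=G(u\ot w)=g(u)=0$.
\end{proof}

\begin{cor}
The $X=M$ conjecture holds in type $D_4^{(3)}$ for every product $B$ of factors $B^{1,s}$ and $B^{2,1}$. That is, for each dominant weight $\lambda$,
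\[
\sum_bq^{D(b)}=\sum_xq^{\cc(x)},
\]
where $b$ and $x$ run over the highest weight elements of weight $\lambda$ in $B$ and in $\RC(B)$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:iso} and~\ref{thm:energy}.
\end{proof}

\end{document}
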